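# Six-connected 1-planar graphs have near-perfect matchings, and the remaining tight matching bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every 6-connected 1-planar graph on $n$ vertices has a matching of size $\lfloor n/2\rfloor$, answering a question of Biedl and Wittnebel. These graphs are also 1-tough and have 2-factors. For 5-connected 1-planar graphs we show that the tight matching bound is $(3n+8)/7$, and not $n/2-O(1)$ as Biedl conjectured. For minimum degree 7 we prove the tight bound $(11n+12)/23$, answering another question of Biedl and Wittnebel. This determines the tight matching bound for 1-planar graphs for each connectivity, and for each minimum degree, from 3 to 7.

## 1. Introduction

A graph is *1-planar* if it can be drawn with each edge crossed at most once. Such a graph has minimum degree, and hence connectivity, at most 7. Graphs are simple, and multigraphs have no loops. We write $n$, $\mu(G)$, $c(G)$ and $o(G)$ for the order, matching number, number of components and number of odd components of $G$.

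### Previous results

Tutte [17] proved that 4-connected planar graphs are Hamiltonian, so they satisfy $\mu=\lfloor n/2\rfloor$. Nishizeki and Baybars [14] found the tight matching bounds for the other connectivities and minimum degrees. The state of the corresponding problem for 1-planar graphs was as follows.

**Minimum degree.** Biedl and Wittnebel [6] found the tight bounds for minimum degree 3, 4 and 5. Huang, Ouyang and Dong [12] did so for minimum degree 6. For minimum degree 7 there are arbitrarily large connected examples with $\mu\le(11n+12)/23$, and it was left open whether they are extremal [4, 6].

**Connectivity at most 5.** For connectivity 3 and 4 the minimum-degree bounds are tight [3, 6]. Biedl [3] and Fabrici et al. [9] constructed 5-connected examples with $\mu<\lfloor n/2\rfloor$. Biedl conjectured that 5-connectivity gives $\mu\ge n/2-O(1)$.

**Connectivity 6 and 7.** It is open whether these graphs are Hamiltonian [9, 11]. Biedl [3] and Biedl and Wittnebel [6] asked whether they at least satisfy $\mu=\lfloor n/2\rfloor$. This was known only under additional hypotheses. Fabrici et al. [9] proved that 4-connected 1-planar graphs are Hamiltonian if the ends of every crossing induce $K_4$. Zhang, Huang and Ouyang [18] recently proved $\mu=\lfloor n/2\rfloor$ for 6-connected graphs in which the ends of every crossing span a 4-cycle. Tight bounds for maximal 1-planar graphs are in [7].

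### New results

We settle these matching problems with no assumption on the drawing.

**Theorem 1.** *Let $G$ be a 6-connected 1-planar graph.*

*(a) If $G-S$ is disconnected, then $c(G-S)\le |S|-3$. If $G$ is 7-connected, then also $c(G-S)\le\frac34(|S|-2)$.*

*(b) $G-R$ has a perfect matching for every vertex set $R$ with $|R|\le4$ and $n-|R|$ even. In particular, $\mu(G)=\lfloor n/2\rfloor$.*

*(c) $G-R$ has a 2-factor for every vertex set $R$ with $|R|\le2$.*

Thus $G$ satisfies the two classical necessary conditions for Hamiltonicity: it is 1-tough and it has a 2-factor. By Hasanvand's theorem on 1-tough graphs [10], it also has a spanning closed walk that visits each vertex at most twice. We do not settle Hamiltonicity itself.

**Theorem 2.** *Every 5-connected 1-planar graph satisfies $\mu\ge\min\{\lfloor n/2\rfloor,(3n+8)/7\}$. Infinitely many such graphs have $\mu=(3n+8)/7$.*

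In particular, Biedl's conjecture is false. The recursive construction in [9] can also be seen to leave linearly many vertices unmatched, though a much smaller fraction of them.

**Theorem 3.** *Let $G$ be 1-planar with minimum degree 7. If $G$ is connected or $n\ge300$, then $\mu(G)\ge\min\{\lfloor n/2\rfloor,(11n+12)/23\}$.*

For large $n$, the tight bounds are therefore as follows. Boxed entries are new.

| $k$ | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|
| minimum degree $\ge k$ | $\frac{n+12}7$ | $\frac{n+4}3$ | $\frac{2n+3}5$ | $\frac{3n+4}7$ | $\boxed{\tfrac{11n+12}{23}}$ |
| $k$-connected | $\frac{n+12}7$ | $\frac{n+4}3$ | $\boxed{\tfrac{3n+8}7}$ | $\boxed{\lfloor n/2\rfloor}$ | $\boxed{\lfloor n/2\rfloor}$ |

### Method

As in earlier work, we use the Tutte–Berge formula
$$n-2\mu(G)=\max_{S\subseteq V(G)}\bigl(o(G-S)-|S|\bigr).$$
For planar graphs one contracts the components of $G-S$ and counts edges. The obstacle here is that contracting a crossed edge can destroy 1-planarity. Like [18], we contract only uncrossed edges. However, we let a component remain in several pieces, keep the parallel edges between them, and apply connectivity to every piece. The resulting multigraph obeys almost the same edge bound as a bipartite 1-planar graph.

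Sections 2 and 3 prove Theorem 1. Theorems 2 and 3 need a finer count. For Theorem 3, a spherical isoperimetric inequality takes the place of connectivity.

## 2. Skeletons and quotients

All drawings are on the sphere. In a *1-plane* multigraph, each edge is crossed at most once and crossing edges have four distinct ends. The second condition costs nothing. If two crossing edges share an end, exchange their segments between that end and the crossing, and pull them apart.

The following augmentation is standard.

**Lemma 4.** *Let $H$ be a 1-plane multigraph with $h\ge3$ vertices and no two parallel uncrossed edges. There is a connected plane multigraph $K$ on $V(H)$, called a* skeleton *of $H$, such that:*

- *$K$ contains the uncrossed edges of $H$;*
- *every face of $K$ is a triangle or a quadrilateral;*
- *the crossing pairs of $H$ are exactly the pairs of diagonals of the quadrilaterals.*

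*Proof.* Surround each crossing pair by four new edges that closely follow it, and remove the pair. Call the resulting quadrilateral *marked*. Add edges to make the drawing connected. While there is a face of length two, delete one of its sides that is not an edge of $H$.

An unmarked face of length at least four has two corners, two steps apart, at distinct vertices. Otherwise its boundary would read $u,v,u,v,\dots$, and we could draw through the face a closed curve at $u$ and a closed curve at $v$ that cross exactly once. Join two such corners to cut off a triangle, and repeat. ∎

If $K$ has $t$ triangles and $q$ quadrilaterals, Euler's formula gives
$$t+2q=2h-4.\tag{1}$$

Let $S$ be an independent set in a 1-planar graph $F$, and let $\mathcal B$ be a partition of $V(F)\setminus S$ into connected *parts*. The *quotient* $F/\mathcal B$ is the multigraph on $S\cup\mathcal B$ with

- exactly one edge $Bv$ whenever $v\in S$ has a neighbour in the part $B$;
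- one edge $BB'$ for **each** edge of $F$ between distinct parts $B$ and $B'$.

A quotient with a 1-plane drawing is *reduced* if every uncrossed edge has an end in $S$.

**Lemma 5.** *A reduced quotient exists.*

*Proof.* The partition into singletons has a 1-planar quotient. Among all partitions into connected parts with a 1-planar quotient, choose one with the fewest parts, and fix a 1-plane drawing. Suppose an edge $BB'$ is uncrossed. Contract it, and delete the loops and the duplicate edges to $S$. This gives a 1-planar quotient with fewer parts, a contradiction. ∎

We use Karpov's theorem [13] that a simple bipartite 1-planar graph on $h\ge4$ vertices has at most $3h-8$ edges.

**Lemma 6.** *A reduced quotient $H$ with $h\ge4$ vertices has at most $3h-6$ edges. If equality holds, then some vertex of $S$ is adjacent to both ends of an edge $BB'$ between two parts.*

*Proof.* No two uncrossed edges are parallel, so $H$ has a skeleton. Each face has an even number of sides joining $S$ to its complement. This number is not four, since a diagonal would then join two vertices of $S$. So each face has at most two sides in $H$, and $H$ has at most $t+q$ uncrossed edges. By (1),
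$$|E(H)|\le t+3q\le\tfrac32(t+2q)=3h-6.$$

Suppose equality holds. Then every quadrilateral has two sides in $H$. By Karpov's theorem, $H$ has an edge $BB'$ between two parts. This edge is crossed, so it is a diagonal of a quadrilateral. That quadrilateral has at most one corner $v$ in $S$, so its two sides in $H$ are $vB$ and $vB'$. ∎

## 3. Six-connected graphs

Let $V=V(G)$ and fix $S\subseteq V$. For $X\subseteq V\setminus S$, let $\nu(X)$ be the number of vertices of $S$ with a neighbour in $X$. Let $d(X)$ be the number of edges between $X$ and $V\setminus(S\cup X)$.

If $G$ is $k$-connected and $X$ is a nonempty proper subset of $V\setminus S$, then
$$\nu(X)+d(X)\ge k.\tag{2}$$
Indeed, take $k$ internally disjoint paths from a vertex of $X$ to a vertex outside $S\cup X$. On each path, the first edge leaving $X$ either ends in $S$ or is counted by $d(X)$. Different paths give different vertices of $S$ and different edges.

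**Proposition 7.** *Let $G$ be a $k$-connected 1-planar graph with $k\ge6$. Let $X_1,\dots,X_r$ be disjoint nonempty proper subsets of $V\setminus S$. Then*
$$\sum_{i=1}^r\bigl(k-3-d(X_i)\bigr)\le3\max\{|S|-2,\,0\}.$$

*Proof.* If $|S|\le3$, every term is nonpositive by (2). So assume $|S|\ge4$.

Let $F$ have vertex set $S\cup X_1\cup\dots\cup X_r$. Its edges are those of $G$ that lie within some $X_i$ or join some $X_i$ to $S$. Take a reduced quotient $H$ of $F$. Each part lies in a single $X_i$.

Suppose $X_i$ has $m_i$ parts. Let $e_i$ be the number of edges of $H$ that meet these parts, and let $\sigma_i$ be the number of those that end in $S$. Applying (2) to each part and to $X_i$ gives
$$\sum_{B\subseteq X_i}\deg_HB=\sum_{B\subseteq X_i}\bigl(\nu(B)+d(B)\bigr)-d(X_i)\ge km_i-d(X_i),$$
$$\sigma_i\ge\nu(X_i)\ge k-d(X_i).$$
The left sides add up to $2e_i$. Since $k\ge6$ and $m_i\ge1$,
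$$e_i-3m_i\ge\Bigl(\frac k2-3\Bigr)m_i+\frac k2-d(X_i)\ge k-3-d(X_i).$$
Lemma 6 gives $\sum_i(e_i-3m_i)\le3|S|-6$. ∎

**Proof of Theorem 1.** (a) Apply Proposition 7 to the components $X_i$ of $G-S$, for which $d(X_i)=0$. This gives $(k-3)\,c(G-S)\le3(|S|-2)$. For $k=7$ this is the second assertion.

For $k=6$ we get $c(G-S)\le|S|-2$. Equality would force equality in Lemma 6, and also $\sigma_i=\nu(X_i)$ for all $i$. The latter says that no vertex of $S$ is adjacent to two parts of one component. This contradicts the equality case of Lemma 6.

(b) Suppose $G-R$ has no perfect matching. By the Tutte–Berge formula and parity, some set $S'$ satisfies $o(G-R-S')\ge|S'|+2$. But then (a) gives $c(G-R-S')\le|S'|+1$.

(c) Tutte's factor theorem [16] says that $G-R$ has a 2-factor if and only if, for all disjoint $S',T\subseteq V\setminus R$,
$$|T|\le|S'|+e(T)+\sum_D\lfloor e(D,T)/2\rfloor.\tag{3}$$
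Here $D$ ranges over the components of $G-R-S'-T$. The quantities $e(T)$ and $e(D,T)$ count the edges within $T$ and between $D$ and $T$.

Put $S=R\cup S'$. Inequality (3) is trivial if $T=\emptyset$ or $|V\setminus S|=1$. Otherwise apply Proposition 7, with $k=6$, to the singletons of $T$ and the components $D$ with $e(D,T)=1$. If there are $a$ such components, we obtain
$$3|T|-2e(T)-\sum_De(D,T)+2a\le3\max\{|S|-2,0\}\le3|S'|.$$
Hence
$$3|T|\le3|S'|+2e(T)+\sum_{D:\,e(D,T)\ge2}e(D,T).$$
Since $j\le3\lfloor j/2\rfloor$ for every integer $j\ge2$, inequality (3) follows. ∎

## 4. A finer count

The next lemma plays the role of the charging argument for independent sets in [6], but it allows edges between vertices outside $S$.

A *map* is a connected plane multigraph $M$ with a vertex subset $S$, such that all faces have length three or four and no quadrilateral has two opposite corners in $S$. Draw both diagonals in each quadrilateral. Opposite corners may be at the same vertex, so a diagonal may be a loop.

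A *spoke* is an edge or diagonal with exactly one end in $S$. An *inner diagonal* is a diagonal with no end in $S$. For $b\notin S$, define:

- $s(b)$, the number of spokes at $b$;
- $p(b)$, the number of these spokes that are edges of $M$;
- $i_0(b)$ and $i_1(b)$, the numbers of ends at $b$ of inner diagonals in quadrilaterals with zero and one corner in $S$, respectively;
- $i(b)=i_0(b)+i_1(b)$ and $\ell(b)=s(b)+i(b)$.

**Lemma 8.** *There are weights $w(b)$, for $b\notin S$, with $\sum_b w(b)\le12|S|-24$, such that at each $b$*
$$w+12\ \ge\ \max\Bigl\{6p,\ \ \tfrac52\ell,\ \ 4s+\tfrac74i_1+3i_0\Bigr\}.\tag{4}$$
*Moreover, if $i(b)=0$ and $s(b)\ge5$, then $w(b)\ge9$.*

*Proof.* Give each corner outside $S$ the charge shown below. The table also gives the corner's contribution to each parameter, with each edge shared equally between its two corners at $b$.

| Face containing the corner | $p$ | $s$ | $i_1$ | $i_0$ | Charge |
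|---|---|---|---|---|---|
| triangle, two $S$-corners | 1 | 1 | 0 | 0 | 6 |
| triangle, one $S$-corner | 1/2 | 1/2 | 0 | 0 | 3 |
| triangle, no $S$-corner | 0 | 0 | 0 | 0 | 2 |
| quadrilateral, two $S$-corners | 1/2 | 3/2 | 0 | 0 | 6 |
| quadrilateral, one $S$-corner, opposite this corner | 0 | 1 | 0 | 0 | 9/2 |
| quadrilateral, one $S$-corner, next to this corner | 1/2 | 1/2 | 1 | 0 | 15/4 |
| quadrilateral, no $S$-corner | 0 | 0 | 0 | 1 | 3 |

Define $w(b)$ as the total charge at $b$ minus 12. A triangle carries at most 6, and a quadrilateral carries 12. By (1), the total charge is at most $12|V(M)|-24$, which gives the bound on $\sum w$. Inequality (4) holds row by row.

Now let $i(b)=0$. If $s(b)\ge6$, then $w(b)\ge12$ by (4). Suppose $s(b)=5$ and $w(b)<9$, so the charge at $b$ exceeds $4s(b)$ by less than 1. In the first five rows the charge exceeds $4s$ by $2,1,2,0,\frac12$. So every corner at $b$ is in the fourth row, except for at most one in the fifth. Then $s(b)$ equals $3p(b)$ or $3p(b)+1$, and neither can be 5. ∎

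## 5. Five-connected graphs

**Proof of the lower bound in Theorem 2.** Suppose $\mu(G)<\lfloor n/2\rfloor$. Let $S$ attain the maximum in the Tutte–Berge formula. Then $G-S$ is disconnected, so $|S|\ge5$.

Let $\mathcal C$ be the family of components of $G-S$ of order 1, 3 or 5. Let $F$ consist of $S$, these components, and all edges meeting these components. Take a reduced quotient $H$ of $F$. A skeleton of $H$ is a map, and by (2) every part satisfies $\ell(B)\ge\deg_HB\ge5$.

Let $w(C)$ be the total weight of the parts of $C\in\mathcal C$. We claim that
$$w(C)\ge\tfrac32(7-|C|).\tag{5}$$
For $|C|=1$ this is the last assertion of Lemma 8.

In general, let $C$ have $m$ parts and $s$ spokes. Let it have $j_0$ and $j_1$ inner diagonals in quadrilaterals with zero and one $S$-corner, respectively. Inner diagonals are edges of $H$, so both ends belong to the same component. Therefore
$$s+2j_0+2j_1\ge5m.$$

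Each of the $j_1$ diagonals determines a corner at a vertex of $S$, lying between two distinct spokes of $C$. Suppose $v\in S$ meets $r\ge1$ spokes of $C$. Then $v$ has at most $r$ such corners, and none if $r=1$. In both cases it has at most $2(r-1)$. At least five vertices of $S$ meet spokes of $C$, so
$$j_1\le2(s-5).$$

By (4),
$$\begin{aligned}w(C)&\ge4s+\tfrac72j_1+6j_0-12m\\&\ge\tfrac{11}5(s+2j_0+2j_1)+\tfrac9{10}(2s-j_1)-12m\\&\ge9-m\ \ge\ 9-|C|.\end{aligned}$$
This proves (5) for $|C|=3$ and $|C|=5$.

Sum (5) over $\mathcal C$ and use Lemma 8. Larger odd components have $7-|C|\le0$, so
$$\sum_{C\text{ odd}}(7-|C|)\le8|S|-16.$$
Thus $7\bigl(o(G-S)-|S|\bigr)\le n-16$, which gives $\mu(G)\ge(3n+8)/7$. ∎

**Proof of tightness.** The construction is a 5-connected variant of the graphs with minimum degree 5 and large independent sets in [5].

Fix $r\ge3$, and read indices $i$ modulo $4r$. Start with a cycle $X=x_0x_1\cdots x_{4r-1}$. Add

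- a vertex $y$;
- for each $i$, a vertex $u_i$ adjacent to $x_{i-1},x_i,x_{i+1}$ and $y$;
- for $0\le j<r$, a vertex $z_j$ adjacent to $u_{4j},u_{4j+1},u_{4j+2},u_{4j+3}$ and $y$.

Attach a second copy $y',u_i',z_j'$ to $X$ in the same way. The graph has $n=14r+2$ vertices. The $8r$ vertices $u_i,u_i'$ are independent, so $\mu\le6r+2=(3n+8)/7$.

*The graph is 1-planar.* Draw $X$ on the equator and $y$ at the north pole, with $u_i$ on the meridian from $x_i$ to $y$. Place $z_j$ north of the $u_i$, between meridians $4j+1$ and $4j+2$. The only crossings in this hemisphere are
$$u_ix_{i+1}\times u_{i+1}x_i,\qquad z_ju_{4j}\times yu_{4j+1},\qquad z_ju_{4j+3}\times yu_{4j+2}.$$
Draw the southern hemisphere symmetrically.

*The graph is 5-connected.* Delete a set $Q$ with $|Q|\le4$. We first show that $X\setminus Q$ lies in one component. This is clear if $|Q\cap X|\le1$, so assume $|Q\setminus X|\le2$. If a pole survives, each surviving $x_i$ reaches it through one of their three common neighbours. Otherwise $Q=\{y,y',x_a,x_b\}$. Then $X-Q$ is a path, or two paths joined through $u_a$.

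Next, each surviving $u_i$ reaches $X\setminus Q$. We may assume $x_{i-1},x_i,x_{i+1}\in Q$. Let $z_j$ be adjacent to $u_i$, and choose $\varepsilon=\pm1$ so that $z_j$ is also adjacent to $u_{i+\varepsilon}$. One of the paths
$$u_i\,y\,u_{i+6}\,x_{i+6},\qquad u_i\,z_j\,u_{i+\varepsilon}\,x_{i+2\varepsilon}$$
avoids $Q$.

Finally, $y$ has a surviving neighbour $u_i$. Each $z_j$ has one too, unless $Q$ consists of its four neighbours $u_i$, in which case $y$ survives. The same arguments apply to the southern copy. ∎

## 6. An isoperimetric lemma for minimum degree 7

An *$\ell$-disc* is a simple 1-plane graph drawn in a closed disc, with two properties:

- the drawing meets the boundary only in vertices, and in at most $\ell$ of them;
- the set $I$ of interior vertices is nonempty, and each of them has degree at least 7.

A boundary vertex is *pendant* if it has exactly one incident edge, and this edge is uncrossed and ends in $I$.

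We use the following case of the Alexandrov–Bol inequality; see [8, §2.2] or [2].

> Let a closed disc be glued from finitely many geodesic polygons of the unit sphere, with total angle at least $2\pi$ at each interior vertex. Then its boundary length $L$ and area $A$ satisfy $L^2\ge A(4\pi-A)$.

Replacing faces by regular spherical polygons, as we do next, is a known device in the study of combinatorial curvature; see [1].

**Lemma 9.** *(a) For $\ell=2,3,4,5,6$, an $\ell$-disc has $|I|\ge22,21,20,18,17$, respectively. A 7-disc with $|I|\ge3$ has $|I|\ge15$.*

*(b) A 4-disc with $|I|\le21$ has at least three boundary vertices that are not pendant.*

*Proof.* (a) Add isolated boundary vertices until there are exactly $\ell$. Delete the edges between boundary vertices, and add the boundary cycle. Carry out the construction of Lemma 4 inside the disc. By Euler's formula, the numbers of triangles and quadrilaterals satisfy
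$$\tau:=t+2q=2|I|+\ell-2.$$

Replace every face by a regular spherical polygon of side $41.9^\circ$. The angle $\alpha_j$ of such a $j$-gon satisfies
$$\sin(\alpha_j/2)=\frac{\cos(180^\circ/j)}{\cos20.95^\circ}.$$
This gives
$$64.74^\circ<\alpha_3<64.75^\circ,\qquad98.42^\circ<\alpha_4<98.44^\circ.$$

An interior vertex on $a$ triangles and $b$ quadrilaterals has degree at most $a+2b$, so $a+2b\ge7$. The minimal such pairs $(a,b)$ are $(7,0)$, $(5,1)$, $(3,2)$, $(1,3)$ and $(0,4)$. Each gives $a\alpha_3+b\alpha_4>360^\circ$, so the Alexandrov–Bol inequality applies.

Measure lengths in degrees, and areas by angular excess in degrees. A triangle has area $3\alpha_3-180$, and a quadrilateral has area $4\alpha_4-360$. Hence
$$14.2\,\tau\le A\le16.88\,\tau,\qquad A(720-A)\le(41.9\,\ell)^2.$$
The numbers $A_\ell$ below satisfy $A_\ell(720-A_\ell)>(41.9\,\ell)^2$. So either $A<A_\ell$ or $A>720-A_\ell$.

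| $\ell$ | 2 | 3 | 4 | 5 | 6 | 7 |
|---|---|---|---|---|---|---|
| $A_\ell$ | 10 | 23 | 42 | 68 | 103 | 152 |
| $\lceil(720-A_\ell)/16.88\rceil$ | 43 | 42 | 41 | 39 | 37 | 34 |

If $\ell\le6$, simplicity gives $|I|+\ell\ge8$, so $\tau\ge8$ and $A>113$. If $\ell=7$ and $|I|\ge3$, then $\tau\ge11$ and $A>156$. In every case the first alternative fails. So $\tau$ is at least the entry in the last row, which gives the stated bounds on $|I|$.

(b) Suppose at most two boundary vertices are not pendant. Let the pendant vertices have $k\le4$ distinct neighbours in total. For each such neighbour, push the boundary inward along one of its pendant edges, so that it becomes a boundary vertex. Delete all the original pendant vertices.

Since $|I|\ge20$, interior vertices remain, and their degrees are unchanged. We obtain a $\min\{2+k,4\}$-disc with $|I|-k$ interior vertices. By (a), $|I|-k\ge22-k$, a contradiction. ∎

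## 7. Minimum degree 7

Let $G$ be a 1-plane graph with minimum degree 7, and let $S_0\subseteq V(G)$. Call a component $C$ of $G-S_0$ *small* if $|C|$ is odd and at most 21. For such a component put
$$\varphi(C)=\tfrac12(23-|C|)\le11.$$
For a family $\mathcal C$ of components, let $N(\mathcal C)\subseteq S_0$ be the set of their neighbours.

**Proposition 10.** *Every nonempty family $\mathcal C$ of small components satisfies*
$$\sum_{C\in\mathcal C}\varphi(C)\le12|N(\mathcal C)|-12.$$

*Proof.* Each small component $C$ has at least two neighbours. Otherwise $C$, together with its neighbour if there is one, could be drawn as a 2-disc with interior $C$, contrary to Lemma 9. So the inequality holds when $|\mathcal C|=1$.

Let $\mathcal C$ be a minimal counterexample, and put $S=N(\mathcal C)$. Let $F$ consist of $S$, the components in $\mathcal C$, and all edges meeting these components. Let $K$ be a skeleton of $F$. For $C\in\mathcal C$, call the vertex set of a component of $K[C]$ a *cluster*.

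**Step 1: every cycle of $K[C]$ has a side containing no vertex outside $C$.**

No edge of $F$ crosses such a cycle. Hence each other member of $\mathcal C$ lies on one side, together with all its neighbours. Suppose both sides contain a vertex outside $C$. Then the cycle splits $S$ into nonempty sets $S_1$ and $S_2$. By minimality, the members of $\mathcal C\setminus\{C\}$ on side $j$ have total $\varphi$ at most $12|S_j|-12$. This also holds if there are none. Thus
$$\sum_{C'\in\mathcal C}\varphi(C')\le12|S|-24+11,$$
so $\mathcal C$ is not a counterexample.

**Step 2: shrink the clusters to obtain a map.**

Let $B$ be a cluster. Since $K$ is connected, Step 1 shows that every cycle of $K[B]$ has a side containing no vertex outside $B$. Any two faces of $K[B]$ are separated by a cycle. So exactly one face of $K[B]$ contains vertices outside $B$.

This face is an open disc. Its complement $\widehat B$ consists of $K[B]$ and the faces of $K$ with all corners in $B$. The sets $\widehat B$ are pairwise disjoint. Shrink each of them to a single vertex, again called $B$. The surface remains a sphere, and no edge of $K$ becomes a loop.

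Consider a quadrilateral with a side in $K[B]$, where $B\subseteq C$. Its diagonals are edges of $F$, so all its corners lie in $C\cup S$, and hence in $B\cup S$. It shrinks to a point, a face of length two, or a triangle. A triangle with a side in $K[B]$ shrinks to a point or a face of length two. All other faces keep their length.

Call a maximal sequence of parallel edges separated by faces of length two, together with those faces, a *bundle*. A bundle may be a single edge. Collapse each bundle to one edge. There are at least three vertices, so the result is a map $M$. Its quadrilaterals are quadrilaterals of $K$, and its diagonals are edges of $F$. We use the notation of Section 4 for this map.

**Step 3: each cluster $B$ is the interior of an $\ell(B)$-disc with at most $p(B)$ non-pendant boundary vertices.**

An edge of $F$ meeting $B$ is of one of four kinds.

1. It lies in $\widehat B$.
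2. It lies in the bundle of one of the $p(B)$ edges of $M$ from $B$ to $S$.
3. It is a diagonal of a quadrilateral $aa'vv'$ of $K$ with $a,a'\in B$ and $v,v'\in S$.
4. It is a diagonal of $M$.

Draw the diagonals of the third kind close to the path $v'aa'v$. This path lies in $\widehat B$ and two of the bundles. Replace each end in $B$ of an edge of the fourth kind by a short uncrossed stub ending at a new vertex. There are $\ell(B)-p(B)$ stubs. If several bundles from $B$ end at the same vertex of $S$, give each its own copy of that vertex.

In $M$, the stubs and the $p(B)$ edges now form a star with $\ell(B)$ leaves. Take a thin disc around this star, with the leaves on its boundary. Undo the collapsing and shrinking inside this disc, and keep only the edges of $F$ meeting $B$, modified as above. Distinct neighbours of a vertex of $B$ remain distinct. So the resulting graph is simple, and the degrees in $B$ are unchanged. This is the required disc.

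The list also shows that every neighbour of $B$ in $S$ is the end of a spoke at $B$.

**Step 4: compare weights.**

Since $|B|\le21$, Lemma 9 and (4) give the following.

- If $\ell(B)\le4$, then $|B|\ge20$ and $p(B)\ge3$, so $w(B)\ge6$.
- If $\ell(B)\in\{5,6\}$, then $|B|\ge17$ and $w(B)\ge\frac12$.
- If $\ell(B)\ge7$, then $w(B)\ge\frac{11}2$.

Let $w(C)$ be the total weight of the clusters of $C$. We show that $w(C)\ge\varphi(C)$.

Suppose first that $C$ has at least two clusters. At most one of them has $\ell\le6$. If none does, then $w(C)\ge11$. If one does, then $w(C)\ge6$ and $\varphi(C)\le3$.

Now suppose $C$ is a single cluster. Its inner diagonals are loops, so $i$ is even and $s\equiv\ell\pmod2$. Also $s\ge2$, and (4) gives
$$w\ge4s+\tfrac74i-12,\qquad w\ge\tfrac52\ell-12.$$
If $|C|=1$, then $s\ge7$ and $w\ge16$. If $|C|\ge3$, the cases are as follows.

| Case | $w$ at least | $\lvert C\rvert$ at least | $\varphi$ at most |
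|---|---|---|---|
| $\ell\le4$ | 6 | 21 | 1 |
| $\ell=5$ (so $s\ge3$) | 7/2 | 19 | 2 |
| $\ell=6$ | 3 | 17 | 3 |
| $\ell=7$ | 11/2 | 15 | 4 |
| $\ell=8$, $s=2$ | 8 | 7 | 8 |
| $\ell=8$, $s\ge4$ | 11 | 3 | 10 |
| $\ell\ge9$ | 21/2 | 3 | 10 |

The first four bounds on $|C|$ follow from Lemma 9 and the fact that $|C|$ is odd. In the fifth case $C$ has only two neighbours, so minimum degree 7 forces $|C|\ge6$, and hence $|C|\ge7$.

Thus $\sum_C\varphi(C)\le\sum_Cw(C)\le12|S|-24$ by Lemma 8. This contradicts the choice of $\mathcal C$. ∎

**Proof of Theorem 3.** Let $S_0$ attain the maximum in the Tutte–Berge formula. If $S_0\ne\emptyset$, Proposition 10 gives
$$\sum_{C\text{ odd}}(23-|C|)\le24|S_0|-24,$$
because odd components that are not small contribute at most zero. Hence
$$n-2\mu(G)=o(G-S_0)-|S_0|\le\frac{n-24}{23},$$
that is, $\mu(G)\ge(11n+12)/23$.

Suppose $S_0=\emptyset$. If $G$ is connected, then $\mu(G)=\lfloor n/2\rfloor$. In general, a 1-planar graph with minimum degree 7 has at least 24 vertices [4]. So each odd component has at least 25, and $o(G)\le n/25\le(n-24)/23$ when $n\ge300$. ∎
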